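\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Boundary zero sets that force inner factors]{Boundary zero sets that force inner factors in the analytic Wiener algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
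If a nonzero absolutely convergent Taylor series vanishes on a closed subset
of the unit circle, does some outer absolutely convergent Taylor series vanish
there too? We show that the answer is negative in two different ways. For one
set, all the series that vanish on it have a common nonconstant singular inner
factor. For another, they have no common inner factor, but each of them has
infinitely many zeros in the open disk. These zeros are forced even for
bounded functions with $p$-summable coefficients, for every $p<2$. The second
set can be chosen as the boundary zero set of a function in any prescribed
Beurling algebra with subpolynomial weight. By theorems of Fatou and Carleson,
neither $p=2$ nor a power weight can be allowed. The proofs combine duality,
measures on level sets of Gaussian series, and logarithmic estimates inside
the disk.
\end{abstract}
\maketitle
\tableofcontents

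\section{Introduction}

\subsection{From boundary zeros to inner factors}\label{subsec:question}
Denote by $\D$ the open unit disk, by $\T$ its boundary, and by $m$ normalized
Lebesgue measure on $\T$. The space $\ell_A^p$ consists of the power series
with $p$-summable coefficients, and $A^+=\ell_A^1$ is the analytic Wiener
algebra. For $f\in A^+$ and a closed set $E\subset\T$, put
\[
 Z_\T(f)=\{\zeta\in\T:f(\zeta)=0\},\qquad
 I^+(E)=\{g\in A^+:g|_E=0\}.
\]
One calls $E$ a \emph{$ZA^+$ set} if $I^+(E)\ne\{0\}$. The \emph{inner factor}
$S_I$ of a nonzero ideal $I$ is the greatest common divisor of the inner
factors of its nonzero elements.

In the classical spaces, prescribing boundary zeros places no restriction on
the inner factor. By Fatou's theorem, every closed set of measure zero is the
zero set of an outer function in the disk algebra; see~\cite{Ho}. For smooth
functions the relevant sets are the \emph{Carleson sets}, the closed sets $E$
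for which $\log\operatorname{dist}(\cdot,E)$ is integrable on $\T$. We shall
use the following result of Carleson~\cite{Ca} and Taylor--Williams~\cite{TW}.
\begin{enumerate}
\item[(C)] The boundary zeros of a nonzero analytic function that is H\"older
continuous on $\overline\D$ form a Carleson set. Every Carleson set is the
zero set of an outer function of class $C^\infty$ on $\overline\D$, and hence
of an outer function in $A^+$.
\end{enumerate}
The same independence holds in every space that contains the outer parts of
its members. Many such spaces are treated in~\cite{Sh}.

The algebra $A^+$ is covered by none of these results. Carleson~\cite{Ca}
found closed null sets that are not $ZA^+$ sets, and Gurarii~\cite{Gu} showed
that division by an inner factor can lead out of $A^+$. Gurarii's theorem
concerns one function at a time. It does not prevent some other function with
the same boundary zeros from being outer. This leaves the following question.
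\begin{quote}
\emph{Does $I^+(E)$ contain an outer function whenever $E$ is a $ZA^+$ set?}
\end{quote}

The question is implicit in the ideal theory of $A^+$, although we have not
found it posed formally. Kahane~\cite{K2} and Bennett--Gilbert~\cite{BG}
proved that closed ideals with countable hull have the form
$I^+(E)\cap S_IH^\infty$. Esterle, Strouse, and Zouakia~\cite{ESZ} went beyond
countable hulls, and they single out the absence of outer parts as the obstacle
to be circumvented. Their positive results on the Bennett--Gilbert conjecture,
and Esterle's counterexample to it (\cite{Es}; see~\cite[\S4]{ESZ}), are based
on Carleson sets, where (C) supplies outer functions. To our knowledge, no
$ZA^+$ set without an outer function was known.

A positive answer would have two consequences: $I^+(E)$ would have trivial
inner factor, and it would contain a function without zeros in $\D$. We
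disprove both.

\subsection{A forced singular factor}
If $g\in I^+(E)$ vanishes at $a\in\D$, then $g/(z-a)\in I^+(E)$. The inner
factor of $I^+(E)$ therefore has no zeros. It can nevertheless be
nonconstant.

\begin{maintheorem}[A common singular factor]\label{main:singular}
There is a $ZA^+$ set $E$ such that the ideal $I=I^+(E)$ has the following
properties.
\begin{enumerate}
\item Its inner factor $S_I$ is a nonconstant singular inner function.
\item There is $h\in A^+\cap S_IH^\infty$ for which the division ideal
$I(h)=\{g\in A^+:gh\in I\}$ equals $I$.
\end{enumerate}
\end{maintheorem}

The proof is completed in Sections~\ref{subsec:iteration}
and~\ref{subsec:division}. The second assertion settles a point left undecided
by~\cite[Theorem~2.1(i)]{ESZ}. That theorem states that, for a nonzero closed
ideal $I$ and $h\in A^+\cap S_IH^\infty$, the singular measure of $S_{I(h)}$
vanishes on every Carleson set. Theorem~\ref{main:singular} shows that this
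measure need not be zero.

\subsection{Forced zeros in the open disk}
A \emph{weight} is a nondecreasing sequence $\rho(n)\ge1$, $n\ge0$, with
$\rho(j+k)\le\rho(j)\rho(k)$. The Beurling algebra $A^+_\rho$ consists of the
$f\in A^+$ with $\sum_n|\widehat f(n)|\rho(n)<\infty$.

\begin{maintheorem}[Boundary zeros force interior zeros]\label{main:zeros}
Let $\rho$ be a weight with $\log\rho(n)=o(\log n)$. Let $\kappa$ be a positive
nondecreasing function on $[1,\infty)$ with
$\kappa(n)/\log(2\rho(n))\to\infty$. There is a nonzero $f\in A^+_\rho$ such
that $E=Z_\T(f)$ has the following properties.
\begin{enumerate}
\item If $1\le p<2$ and a nonzero $g\in H^\infty\cap\ell_A^p$ has radial limit
zero at every point of $E$, then
\[
 \Sigma_\kappa(g):=\sum_{z\in\D,\ g(z)=0}(1-|z|)\,
      \kappa\Bigl(\frac1{1-|z|}\Bigr)=\infty.
\]
In particular, $g$ has infinitely many zeros in $\D$.
\item The inner factor of $I^+(E)$ is constant.
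\end{enumerate}
\end{maintheorem}

Theorem~\ref{main:zeros} is proved in Section~\ref{sec:zeros}. It is sharp in
three respects. Fatou's theorem excludes $p=2$. By (C), no weight
$(1+n)^\alpha$ with $\alpha>0$ can be allowed. Finally, for $\rho\equiv1$ the
function $\kappa$ may tend to infinity arbitrarily slowly, whereas the Blaschke
condition excludes bounded $\kappa$.

The closest earlier result is due to Abakumov, Chalendar, and
Poltoratski~\cite{ACP}. For $1\le p<2$ they construct zero sets of $\ell_A^p$
inside the disk on which no function of the space can vanish without having
further zeros. In Theorem~\ref{main:zeros} no interior zero is prescribed.

Together the two theorems strengthen Gurarii's result. There is a nonzero
$f\in A^+$ such that every nonzero $g\in A^+$ with $|g|\le|f|$ on $\T$ has both
an infinite Blaschke factor and a singular factor
(Corollary~\ref{cor:majorant}).

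\subsection{Methods and organization}
Both proofs show by duality that a function vanishing on $E$ is very small at
many points of the disk. The measures needed for this live on level sets of
Gaussian series. They are given by the integral formula that
Malliavin~\cite{Ma} introduced for spectral synthesis, and are estimated as in
Kahane's probabilistic treatment of that formula; see~\cite{K1}. This material
occupies Sections~\ref{sec:prelim} and~\ref{sec:gauss}.

Section~\ref{sec:singular} proves Theorem~\ref{main:singular}. Its main
ingredient is a set of arbitrarily small measure that has a cutoff of moderate
Wiener norm and yet nearly reproduces evaluation at the origin. Signed averages
of product measures are used there as in Lev--Olevskii~\cite{LO}, who rely on a
lemma of Kahane. We combine them with the Carleman--Goluzin--Krylov device of
reproducing by an outer function; see~\cite{Ai}.

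In Section~\ref{sec:zeros} we use the polynomial $w^2+(y-\frac52)w+1$. For
$\frac12\le y\le\frac92$ its roots lie on $\T$, while for $y$ near zero one
root is near $\frac12$. When $y$ is replaced by a long lacunary sum, vanishing
at the roots on $\T$ propagates to the root inside. We then count zeros by
folding, Harnack's inequality, and Jensen's formula, following
\cite[Lemma~3.4 and Proposition~7.5]{ACP}.

\section{Analytic preliminaries}\label{sec:prelim}
The letters $c,C$ denote positive constants that may change from line to line.
They are absolute unless a dependence is indicated.

\subsection{Coefficient norms and dilations}
For a function or measure $u$ on $\T$, put $\|u\|_p=\|\widehat u\|_{\ell^p}$
for $1\le p<\infty$, and $\|u\|_{\PM}=\sup_k|\widehat u(k)|$. The symbol
$\|u\|_\infty$ is reserved for the supremum of a function. Note that
$\|uv\|_{\PM}\le\|u\|_1\|v\|_{\PM}$, and that $\|u\|_q\le\|u\|_\infty$ for
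$q\ge2$. For a weight $\rho$, the norm
$\|u\|_{1,\rho}=\sum_k|\widehat u(k)|\rho(|k|)$ is submultiplicative. We write
$\|u\|_{1,\alpha}$ when $\rho(k)=(1+k)^\alpha$ with $\alpha>0$; finiteness of
this norm implies H\"older continuity. By Cauchy--Schwarz,
\begin{equation}\label{eq:C1}
 \|u\|_1\le\|u\|_{1,1/4}\le C\|u\|_{C^1}.
\end{equation}

Put $v^{[N]}(z)=v(z^N)$. If $k=jN+l$ with $|l|\le N/2$, then
\begin{equation}\label{eq:dilation}
 \Bigl|\widehat{uv^{[N]}}(k)-\widehat u(l)\widehat v(j)\Bigr|
 \le\|v\|_{\PM}\sum_{|i|\ge N/2}|\widehat u(i)|.
\end{equation}
Indeed, the coefficient equals $\sum_{j'}\widehat u(k-j'N)\widehat v(j')$. The
last sum in~\eqref{eq:dilation} tends to zero as $N\to\infty$, uniformly for
$u$ in a bounded subset of $C^1$. We also use the mixing property
\begin{equation}\label{eq:mixing}
 m\{z\in V:z^N\in W\}\longrightarrow m(V)m(W)\qquad(N\to\infty).
\end{equation}

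\subsection{Cutoffs and outer functions}
A \emph{bump} is a smooth function $u:\mathbb R\to[0,1]$ supported in $[-2,2]$.
For $0<\lambda\le1$ define $u_\lambda(e^{it})=u(t/\lambda)$, $|t|\le\pi$.
Integration by parts gives
\begin{equation}\label{eq:bump}
 |\widehat{u_\lambda}(k)|\le C_u\lambda(1+\lambda|k|)^{-3},\qquad
 \|u_\lambda\|_1\le C_u.
\end{equation}
We fix one bump $b$ equal to $1$ on $[-1,1]$. Thus $b_{2\lambda}=1$ on
$\supp b_\lambda$.

\begin{lemma}[Damping on an arc]\label{lem:outer}
Let $u$ be a bump and $\Lambda>0$. Let $\Omega$ be the outer function with
$\log|\Omega|=-\Lambda u_\lambda$ on $\T$ and $\Omega(0)>0$. Then
\[
 |\Omega'(z)|\le\frac{C_u\Lambda\lambda}{(\lambda+|1-z|)^2}|\Omega(z)|
 \quad(z\in\T),\qquad
 \|(1-z)^2(\Omega-1)\|_{C^1}\le C_u\Lambda\lambda.
\]
\end{lemma}
\begin{proof}
For $j=0,1$ we have
$|(\log\Omega)^{(j)}(z)|\le C_u\Lambda\lambda(\lambda+|1-z|)^{-1-j}$.
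When $|1-z|\ge4\lambda$ this follows from the Herglotz integral. Otherwise it
follows by summing the Taylor series of $\log\Omega$ with~\eqref{eq:bump}.
Since $|\Omega|\le1$, we also have $|\Omega-1|\le|\log\Omega|$, and both
assertions follow.
\end{proof}

\subsection{Measures on a zero set}
For $\xi,y\in\CC$ write $\ip\xi y=\operatorname{Re}(\bar\xi y)$, and let $d\xi$
be area measure. Integrals with respect to $\xi$ are taken coefficient by
coefficient.

\begin{lemma}[Malliavin's integral]\label{lem:level}
Let $F$ be a continuous complex function on a closed set $J\subset\T$. If
$\int_\CC\|1_Je^{i\ip\xi F}\|_{\PM}\,d\xi<\infty$, then
$\int_\CC1_Je^{i\ip\xi F}\,d\xi$ is a finite positive measure carried by
$\{z\in J:F(z)=0\}$.
\end{lemma}
\begin{proof}
Inserting the factor $e^{-\delta|\xi|^2}$ turns the integral into the
nonnegative function $\pi\delta^{-1}e^{-|F|^2/(4\delta)}1_J$. As $\delta\to0$,
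its Fourier coefficients converge by dominated convergence. These functions
therefore converge weakly as measures. They tend to zero uniformly on compact
sets that miss the zeros of $F$.
\end{proof}

\section{Estimates for Gaussian series}\label{sec:gauss}
In this section $2<q\le4$ and $\theta=\frac12-\frac1q$, and $\phi$ is any
nonrandom measurable function on $\T$ with $|\phi|\le1$. The letters
$\gamma_j,\gamma_{jk}$ denote independent standard complex Gaussian variables.
A linear combination $Y$ of them satisfies
$\E e^{i\ip\xi Y}=\exp(-|\xi|^2\E|Y|^2/4)$.

We use the identity
\begin{equation}\label{eq:four}
 \|u\|_4^4=\int_{\T^3}u(z)\overline{u(zs)}\,\overline{u(zt)}u(zst)
     \,dm(z)\,dm(s)\,dm(t).
\end{equation}
H\"older's inequality gives $\|u\|_q^q\le\|u\|_2^{4-q}\|u\|_4^{2q-4}$. Hence,
by concavity, a random function with $|u|\le2$ satisfies
\begin{equation}\label{eq:interp}
 \E\|u\|_q\le2\bigl(\E\|u\|_4^4\bigr)^\theta.
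\end{equation}

\begin{lemma}[A series with nearly uniform level sets]\label{lem:T}
There are $\alpha>0$ and $C$, depending only on $q$, with the following
property. For every integer $D\ge3$ there is a random function $T\in A^+$ with
$T(0)=0$ such that, with $X_\xi=e^{i\ip\xi T}-e^{-|\xi|^2/4}$,
\begin{align}
 \E\|T\|_{1,\alpha}&\le CD,\label{eq:Tnorm}\\
 \E\|\phi e^{i\ip\xi T}\|_q&\le C(1+|\xi|)^{-10},\label{eq:Tdecay}\\
 \E\|\phi X_\xi\|_q&\le CD^{-\theta/4}(1+|\xi|)^{-4}\label{eq:Tflat}
\end{align}
for all $\xi\in\CC$ and all $\phi$.
\end{lemma}
\begin{proof}
For a number $0<\omega<1$ to be chosen, put
\[
 T(z)=\sum_{j\ge0}\frac{a_j}{\sqrt D}\sum_{k=1}^D\gamma_{jk}z^{8^jk},\qquad
 a_j=(1-\omega^2)^{1/2}\omega^j.
\]
Then $\E|T(z)|^2=1$ on $\T$. Estimate~\eqref{eq:Tnorm} holds for any
$0<\alpha\le1/4$ with $8^\alpha\omega<1$.

The variance of $T(z)-T(zs)-T(zt)+T(zst)$ is
\[
 v(s,t)=\sum_{j\ge0}\frac{a_j^2}D\sum_{k=1}^D|1-s^{8^jk}|^2|1-t^{8^jk}|^2.
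\]
Call $j$ \emph{good} if $s^{8^j}$ and $t^{8^j}$ both have argument in
$[\pi/2,3\pi/4)$. This prescribes the $(j+1)$st octal digits of
$\arg s/(2\pi)$ and $\arg t/(2\pi)$. These events are thus independent under
$m\times m$, and each has probability $1/64$.

If $j$ is good, any three consecutive powers of $s^{8^j}$ are at mutual
distance at least $\sqrt2$. At most one of them is at distance less than
$1/\sqrt2$ from $1$, and the same holds for $t$. So among any three consecutive
terms of the inner sum, one is at least $1/4$. The $j$th term of $v(s,t)$ is
then at least $a_j^2/20$. By~\eqref{eq:four},
\begin{equation}\label{eq:digits}
\begin{aligned}
 \E\|\phi e^{i\ip\xi T}\|_4^4
 &\le\int_{\T^2}e^{-|\xi|^2v(s,t)/4}\,dm(s)\,dm(t)\\
 &\le\prod_j\Bigl(\frac{63}{64}+\frac1{64}e^{-a_j^2|\xi|^2/80}\Bigr)
 \le e^{-c\,\#\{j:\,a_j|\xi|\ge1\}}.
\end{aligned}
\end{equation}
This is at most $C_\omega(1+|\xi|)^{-c/\log(1/\omega)}$, with $c$ absolute.
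Choose $\omega$ so that $c/\log(1/\omega)\ge10/\theta$.
Then~\eqref{eq:interp} gives~\eqref{eq:Tdecay}.

The covariance $r(s)=\E\,T(zs)\overline{T(z)}=\sum_ja_j^2D^{-1}\sum_ks^{8^jk}$
satisfies $\int|r|\,dm\le D^{-1/2}$. Let $(z_1,z_2,z_3,z_4)=(z,zs,zt,zst)$,
and attach to these points the signs $+,-,-,+$. Expanding the product,
\[
 \E\,X_\xi(z_1)\overline{X_\xi(z_2)}\,\overline{X_\xi(z_3)}X_\xi(z_4)
 =\sum_{P\subset\{1,2,3,4\}}\bigl(-e^{-|\xi|^2/4}\bigr)^{4-|P|}
       e^{-|\xi|^2v_P/4},
\]
where $v_P=\E|\sum_{i\in P}\pm T(z_i)|^2$. The sum would vanish if each $v_P$
were equal to $|P|$, and $|v_P-|P||\le2\sum_{i<j}|r(z_i\bar z_j)|$. Each
$z_i\bar z_j$ with $i<j$ is uniformly distributed on $\T$.
Thus~\eqref{eq:four} gives $\E\|\phi X_\xi\|_4^4\le C|\xi|^2D^{-1/2}$, whence
\[
 \E\|\phi X_\xi\|_q\le C(1+|\xi|)^{1/2}D^{-\theta/2}.
\]
By~\eqref{eq:Tdecay}, the left side is also at most $C(1+|\xi|)^{-10}$. The
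geometric mean of the two bounds yields~\eqref{eq:Tflat}.
\end{proof}

\begin{lemma}[A real lacunary sum]\label{lem:sigma}
Let $\sigma(z)=K^{-1}\operatorname{Re}\sum_{j=0}^{d-1}\gamma_jz^{8^j}$, where
$K>0$. For real $x$ with $|x|\ge K$,
\[
 \E\|\phi e^{ix\sigma}\|_q\le2e^{-c\theta d}.
\]
\end{lemma}
\begin{proof}
The proof of~\eqref{eq:digits} applies with $D=1$ and $a_j=1/K$ for $j<d$,
since a good index now contributes at least $4a_j^2$ to the variance. Then
use~\eqref{eq:interp}.
\end{proof}

\section{A boundary zero set with a common singular factor}\label{sec:singular}
Say that $f\in A^+$ is \emph{$M$-small} on a nonempty open set $V\subset\T$ if
\[
 \|f\chi\|_1<e^{-M}\quad\text{for some }\chi\in C^\infty(\T)
 \text{ equal to }1\text{ on }V.
\]
The construction alternates two steps. The first creates boundary zeros in a
small part of $V$, and these force smallness of order $e^{-cM}$ inside the disk
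near $V$. The second shrinks $V$ and increases $M$. Each step loses only a
small fraction of the product $Mm(V)$, and a fixed part of this product
survives in the limit as singular mass.

\subsection{One-sided approximation on a small set}
It is essential that the bounds in the next lemma do not depend on $\eta$.

\begin{lemma}\label{lem:onesided}
For every integer $n\ge1$ and every $\eta>0$ there are
$\Theta,x,y\in C^\infty(\T)$ such that:
\begin{enumerate}
\item $x=1$ on $\supp\Theta$, $y=1$ on $\supp x$, and $m(\supp y)<\eta$;
\item $\|x\|_1+\|y\|_1\le Cn$ and $\|\Theta\|_{\PM}\le e^{Cn}$;
\item $|\widehat\Theta(0)-1|\le4\cdot2^{-n}$, and
$|\widehat\Theta(k)|\le4\cdot2^{-n}$ for all $k<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Signed weights on subsets.}
Put $t_i=(n+i)/(6n)\in[1/6,1/3]$ for $1\le i\le n$. Let $\ell_i$ be the values
at zero of the Lagrange basis polynomials for these nodes. Then
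$\sum_i\ell_i=1$ and
\[
 \sum_i|\ell_i|\le\sum_i\frac{(2n)^{n-1}}{(i-1)!\,(n-i)!}
   =\frac{(4n)^{n-1}}{(n-1)!}\le11^n.
\]
The sum $\sum_i\ell_it_i^j$ vanishes for $1\le j<n$. For $j\ge n$, the
interpolation remainder formula bounds its modulus by
$\binom jn3^{-j}\le2^{-n}$.

Let $L=300n$. For $P\subset\{1,\ldots,L\}$ put
$c_P=\sum_i\ell_it_i^{|P|}(1-t_i)^{L-|P|}$. Then
\begin{equation}\label{eq:cP}
 \sum_{P\supset P_0}c_P=\sum_i\ell_it_i^{|P_0|},\qquad
 \sum_P|c_P|\le11^n,\qquad
 \sum_{|P|<L/12}|c_P|\le11^ne^{-L/72}\le2^{-n}.
\end{equation}
The last estimate is Hoeffding's inequality for the binomial distribution.

\emph{Reproducing from a union of arcs.}
For $1\le a\le L$ and $0\le j\le3$ put
\[
 u_{a,j}(w)=b_{2^j/(8L)}(e^{-2\pi ia/L}w).
\]
Functions with different indices $a$ have disjoint supports. If $|P|\ge L/12$,
the function $u_P=\sum_{a\in P}u_{a,0}$ has mean at least $1/(96\pi)>1/400$.
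Let $h_P$ be the outer function with $h_P(0)=1$ and
$\log|h_P|=1600n(u_P-\int u_P\,dm)$. It is smooth, $|h_P|\le e^{1600n}$, and
$|h_P|\le e^{-4n}$ outside $\supp u_P$. Hence $g_P=h_P\sum_{a\in P}u_{a,1}$
satisfies $|g_P-h_P|\le e^{-4n}$, and therefore
\begin{equation}\label{eq:gP}
 |\widehat{g_P}(0)-1|\le e^{-4n},\qquad
 |\widehat{g_P}(k)|\le e^{-4n}\quad(k<0).
\end{equation}

\emph{Functions on a torus.}
Take $0<\delta\le1/4$ with $8\delta/\pi<\eta$, and put
$\beta=b_\delta/\int b_\delta\,dm$. On $\T^{L+1}$, with coordinates
$z_1,\ldots,z_L,w$, define
\begin{gather*}
 \Theta_*=\sum_{|P|\ge L/12}c_P\,g_P(w)\prod_{a\in P}\beta(z_a),\\
 x_*=\sum_{a=1}^Lb_{2\delta}(z_a)u_{a,2}(w),\qquad
 y_*=\sum_{a=1}^Lb_{4\delta}(z_a)u_{a,3}(w).
\end{gather*}
Then $x_*=1$ on $\supp\Theta_*$ and $y_*=1$ on $\supp x_*$. For each $w$ at
most one index $a$ contributes to $y_*$, so $\supp y_*$ has measure at most
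$8\delta/\pi$. By~\eqref{eq:bump}, the coefficients of $x_*$ and $y_*$ have
$\ell^1$ norm at most $CL$.

For a frequency $(k_1,\ldots,k_L,k)$ let $P_0=\{a:k_a\ne0\}$. The corresponding
coefficient of $\Theta_*$ is
\[
 \prod_{a\in P_0}\widehat\beta(k_a)
 \sum_{P\supset P_0,\ |P|\ge L/12}c_P\,\widehat{g_P}(k).
\]
Since $|\widehat\beta|\le1$, its modulus is at most $11^ne^{1600n}$. If
$k\le0$, then by~\eqref{eq:cP} and~\eqref{eq:gP} it differs from the
coefficient of the constant function $1$ by at most
$11^ne^{-4n}+2\cdot2^{-n}\le3\cdot2^{-n}$.

\emph{Passage to the circle.}
Define $\Theta,x,y$ by the substitution $z_a=z^{N^{a-1}}$, $w=z^{N^L}$. Fix a
finite set of frequencies, containing zero, outside which the coefficients of
$\Theta_*$ have absolute sum less than $2^{-n}$. For large $N$ the substitution
is injective on this set and sends its elements with $k>0$ to positive
integers. This gives (2) and (3). The images of $m$ converge weakly to Haar
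measure on $\T^{L+1}$, and $\supp y_*$ is closed. Hence (1) also holds for
large $N$.
\end{proof}

\subsection{Creating boundary zeros}
\begin{proposition}[The forcing step]\label{prop:force}
There are absolute constants $c_0,M_0>0$ with the following property. Let
$M\ge M_0$ and $0<\eta<1/2$, and let $f$ be $M$-small on $V$. Then there are
$\Phi\in A^+$ with $\Phi(0)=1$, an open set $V'\subset V$, a compact set
$B\subset V$, a Carleson set $E\subset Z_\T(\Phi)\cap(V\setminus V')$, and
$r\in(1-\eta,1)$ such that:
\begin{enumerate}
\item $\|f\Phi-f\|_1\le e^{-M/2}$;
\item $f\Phi$ is $(M-\sqrt M)$-small on $V'$, and $m(V')\ge(1-\eta)m(V)$;
\item $m(B)\ge m(V)/2$, and $|g(r\zeta)|\le e^{-c_0M}\|g\|_1$ for all
$\zeta\in B$ and $g\in I^+(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi$ be the cutoff in the definition of smallness. Put
$n=\lfloor c_1M\rfloor$, with a small absolute constant $c_1$, and take
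$\Theta,x,y$ from Lemma~\ref{lem:onesided}. Apply Lemma~\ref{lem:T} with $q=4$
and $D=\lceil e^{C'n}\rceil$, where $C'$ is a large absolute constant. By
Markov's inequality, some realization of $T$ satisfies
\begin{equation}\label{eq:realization}
 \|T\|_{1,\alpha}\le e^{Cn},\qquad
 \int_\CC(1+|\xi|)\|X_\xi\|_{\PM}\,d\xi\le\frac{2^{-n}}{1+\|\Theta\|_{\PM}}.
\end{equation}

\emph{Test functions.}
Choose a compact $B\subset V$ with $m(B)\ge m(V)/2$, and a smooth function
$0\le\phi_0\le1$ supported in $V$ and equal to $1$ near $B$. For $\zeta\in B$,
let $\phi_\zeta$ be $\phi_0$ times the Poisson kernel of the point $r\zeta$.
Fix $r\in(1-\eta,1)$ so that $\int\phi_\zeta\,dm\ge1-2^{-n}$ for all
$\zeta\in B$. These functions are bounded in $C^1$, and
$\|\phi_\zeta\|_{\PM}\le1$.

Put $\psi_\zeta=\phi_\zeta\Theta^{[N_1]}$, and apply~\eqref{eq:dilation} with
$v=\Theta$ and with $v=\Theta-1$. Note that $k\le0$ implies $j\le0$ there. For
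large $N_1$ we obtain $\|\psi_\zeta\|_{\PM}\le2\|\Theta\|_{\PM}$ and
$|\widehat{\psi_\zeta}(k)-\widehat{\phi_\zeta}(k)|\le5\cdot2^{-n}$ for $k\le0$.
Consequently
\begin{equation}\label{eq:test}
 \Bigl|g(r\zeta)-\int g\psi_\zeta\,dm\Bigr|\le6\cdot2^{-n}\|g\|_1
 \qquad(g\in A^+,\ \zeta\in B).
\end{equation}
Define
\[
 V'=\{z\in V:z^{N_1}\notin\supp y\},\qquad
 J=\{z\in\supp\phi_0:z^{N_1}\in\supp\Theta\}.
\]
By~\eqref{eq:mixing} we may assume that $m(V')\ge(1-\eta)m(V)$. The compact set
$J$ lies in $V\setminus V'$ and contains the support of every $\psi_\zeta$.

\emph{The multiplier.}
Put $v=\chi x^{[N_1]}$ and $\chi'=\chi(1-y^{[N_1]})$. Then $v=1$ on $J$,
$\chi'=1$ on $V'$, and $v\chi'=0$. Let $v^*$ be a trigonometric polynomial
close to $v$ in $C^1$. For $N_2>\deg v^*$ set
\[
 \Phi=1+v^*T^{[N_2]},\qquad E=J\cap Z_\T(\Phi).
\]
The function $\Phi$ belongs to $A^+$, is H\"older continuous, and has
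$\Phi(0)=1$. By (C), $E$ is a Carleson set. As $v^*\to v$ we have, uniformly
in $N_2$,
\begin{align*}
 \|f\Phi-f\|_1&\le\|fv^*\|_1\|T\|_1\le Cne^{Cn-M}+o(1),\\
 \|f\Phi\chi'\|_1&\le\|f\chi'\|_1+\|fv^*\chi'\|_1\|T\|_1\le Cne^{-M}+o(1).
\end{align*}
This proves (1) and (2) if $c_1$ is small, $M_0$ is large, and $v^*$ is close
enough to $v$. We also require that $U=1/(1+v^*-v)$ satisfy
$\|U\|_{C^1}\le2$, and now fix $v^*$.

\emph{Measures on $E$.}
By~\eqref{eq:C1}, both $e^{i\ip\xi U}$ and $e^{|U|^2+i\ip\xi U}$ have Wiener
norm at most $C(1+|\xi|)$. By~\eqref{eq:realization} and Lemma~\ref{lem:level},
\[
 \nu=\frac1{4\pi}\int_\CC e^{i\ip\xi{U+T^{[N_2]}}}\,d\xi
\]
is a measure carried by the zeros of $U+T^{[N_2]}$. On $J$ we have $U=1/v^*$.
Thus $\nu_\zeta=\psi_\zeta e^{|U|^2}\nu$ is carried by $E$. Since
$\frac1{4\pi}\int e^{i\ip\xi U-|\xi|^2/4}\,d\xi=e^{-|U|^2}$,
\[
 \nu_\zeta-\psi_\zeta
 =\frac1{4\pi}\int_\CC e^{|U|^2+i\ip\xi U}\,\psi_\zeta X_\xi^{[N_2]}\,d\xi.
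\]
For large $N_2$, estimate~\eqref{eq:dilation} gives
$\|\psi_\zeta X_\xi^{[N_2]}\|_{\PM}\le(1+2\|\Theta\|_{\PM})\|X_\xi\|_{\PM}$ for
all $\zeta$ and $\xi$. Hence $\|\nu_\zeta-\psi_\zeta\|_{\PM}\le C2^{-n}$
by~\eqref{eq:realization}. If $g\in I^+(E)$, then $\int g\,d\nu_\zeta=0$,
and~\eqref{eq:test} yields $|g(r\zeta)|\le C2^{-n}\|g\|_1$. This proves (3).
\end{proof}

\subsection{Concentrating the smallness}
\begin{proposition}[The concentration step]\label{prop:concentrate}
For $0<\eta<1/2$ there is $M(\eta)$ with the following property. Let
$M\ge M(\eta)$, and let $f$ be $M$-small on $V$. For every sufficiently large
$M'$ there are $\Phi\in A^+$ with $\Phi(0)=1$ and an open set $V'$ with
$\overline{V'}\subset V$ such that $f\Phi$ is $M'$-small on $V'$ and
\[
 \|f\Phi-f\|_1\le\eta,\qquad M'm(V')\ge(1-\eta)^4Mm(V).
\]
\end{proposition}
\begin{proof}
Fix bumps $u,\psi$ supported in $[-1,1]$, depending only on $\eta$, such that
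$\psi=1$ on $[-1+\eta,1-\eta]$ and $u=1$ on $\supp\psi$. Put
\[
 \Lambda=\frac{M'}{1-\eta},\qquad\lambda=\frac{\pi(1-\eta)M}\Lambda.
\]
The function $\Omega$ of Lemma~\ref{lem:outer} has
$\Omega(0)\ge e^{-\Lambda\lambda/\pi}=e^{-(1-\eta)M}$, and
$|\Omega|=e^{-\Lambda}$ on $\supp\psi_\lambda$. Let
$G=(1-z)^2\Omega/\Omega(0)$. Then $G(0)=1$, and the lemma and~\eqref{eq:C1}
give
\[
 \|G-1\|_1\le C_\eta Me^{(1-\eta)M},\qquad
 \|G\psi_\lambda\|_1\le C_\eta Me^{M-\Lambda}.
\]
Choose $M(\eta)$ so that the first bound is at most $\eta e^M$ for
$M\ge M(\eta)$.

Let $\chi$ be the cutoff in the definition of smallness. Independently of $M'$,
fix a smooth $\chi_0$ supported in $V$ and equal to $1$ on an open set $V_0$
with $m(V_0)>(1-\eta)m(V)$. For a trigonometric polynomial $\chi^*$ close to
$\chi$ in $C^1$ and for $N>\deg\chi^*$, put
\[
 \Phi=1+\chi^*(G-1)^{[N]},\qquad\chi'=\chi_0\psi_\lambda^{[N]}.
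\]
Then $\Phi\in A^+$, $\Phi(0)=1$, and
$\|f\Phi-f\|_1\le\|f\chi^*\|_1\|G-1\|_1\le\eta$. Since $\chi\chi_0=\chi_0$,
\[
 f\Phi\chi'=f\chi_0(G\psi_\lambda)^{[N]}
      +f(\chi^*-\chi)\chi'(G-1)^{[N]}.
\]
For large $M'$ the first term has norm less than $\frac12e^{-M'}$. So does the
second, for every $N$, once $\chi^*$ is close enough to $\chi$. The function
$\chi'$ equals $1$ on
$V'=\{z\in V_0:|\arg z^N|<(1-\eta)\lambda\}$. By~\eqref{eq:mixing}, $m(V')$
tends to $(1-\eta)^3m(V_0)M/M'$, so any large $N$ will do.
\end{proof}

\subsection{The construction}\label{subsec:iteration}
\begin{proof}[Proof of Theorem~\ref{main:singular}(1)]
Put $\eta_j=2^{-j-4}$. We construct functions $f_j$ that are $M_j$-small on
open sets $V_j$, always taking $M_j$ so large that
\[
 M_j\ge\max(M_0,\eta_j^{-2}),\qquad M_j-\sqrt{M_j}\ge M(\eta_j).
\]
Start with $V_1=\T$ and the constant $f_1=e^{-M_1-1}$. Given $f_j$, apply
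Proposition~\ref{prop:force} with $\eta=\eta_j$, and call the resulting sets
and radius $E_j,B_j,r_j$. Then apply Proposition~\ref{prop:concentrate} to the
new function and the new open set. We obtain a multiple $f_{j+1}$ of $f_j$ that
vanishes on $E_j$ and satisfies
\begin{gather*}
 f_{j+1}(0)=f_j(0),\qquad\|f_{j+1}-f_j\|_1\le2\eta_j,\qquad
 \overline{V_{j+1}}\subset V_j\setminus E_j,\\
 M_{j+1}m(V_{j+1})\ge(1-\eta_j)^6M_jm(V_j).
\end{gather*}
In particular $M_jm(V_j)\ge M_1/2$ and $M_jm(B_j)\ge M_1/4$ for all $j$.

The limit $f=\lim f_j$ belongs to $A^+$, has $f(0)\ne0$, and vanishes on
\[
 E=\overline{\bigcup_jE_j}.
\]
Thus $E$ is a $ZA^+$ set. Since $|f_j|<e^{-M_j}$ on $V_j$, the function $f$
also vanishes on $V_\infty=\bigcap_j\overline{V_j}$. Hence $m(V_\infty)=0$.

Let $\mu$ be a weak limit point of the measures
\[
 d\mu_j=\frac{c_0M_1}4\,\frac{1_{B_j}}{m(B_j)}\,dm.
\]
It has mass $c_0M_1/4$ and is carried by $V_\infty$. Let $g\in I^+(E)$ with
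$\|g\|_1=1$. We have $|g|\le1$ in $\D$, so Proposition~\ref{prop:force}(3)
gives
\[
 -\log|g(r_j\zeta)|\,dm(\zeta)\ge c_0M_j1_{B_j}\,dm\ge d\mu_j.
\]
By canonical factorization, the left side converges weakly to
$-\log|g|\,dm+d\mu_g$, where $\mu_g$ is the singular measure of $g$. Here the
Blaschke factor contributes nothing, since its logarithmic means tend to zero.
Restricting the limiting inequality to $V_\infty$, we get $\mu_g\ge\mu$. The
singular inner function with measure $\mu$ therefore divides every element of
$I^+(E)$.
\end{proof}

\subsection{Application to division ideals}\label{subsec:division}
\begin{proof}[Proof of Theorem~\ref{main:singular}(2)]
Keep the preceding notation, and let $I=I^+(E)$. Fix $\zeta\in E_j$. The
inclusions $E_i\subset V_i\setminus\overline{V_{i+1}}$ show that
$E'=E\setminus E_j$ is closed.

Some $h_\zeta\in I^+(E')$ does not vanish at $\zeta$. Otherwise $\zeta$ would
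belong to the maximal ideal space of $A^+/I^+(E')$. This space lies in the zero
set of $f$ in $\overline\D$, so it is totally disconnected. Shilov's idempotent
theorem would then give an element of the quotient equal to $1$ at $\zeta$ and
to $0$ on $E'$. But an element that vanishes on $E'$ is zero in the quotient.

By (C), an outer function in $A^+$ vanishes on $E_j$. Its product with
$h_\zeta$ lies in $I$, so $S_I$ divides $h_\zeta$. Thus evaluation at any point
of $\bigcup_jE_j$ is a nonzero functional on the Banach space
$A^+\cap S_IH^\infty$. By Baire's theorem, some $h$ in this space has no zero
on a fixed countable dense subset of $\bigcup_jE_j$. Then $gh$ vanishes on $E$
if and only if $g$ does.
\end{proof}

\section{Boundary zero sets that force interior zeros}\label{sec:zeros}
The spaces $\ell_A^p$ increase with $p$, so we may assume $4/3\le p<2$. Let $q$
be the conjugate exponent and $\theta=\frac12-\frac1q$. Put
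\[
 R(w)=w+\frac1w-\frac52.
\]
This function is real on $\T$ and has a simple zero at $1/2$. Let $W$ be its
local inverse with $W(0)=1/2$. Fix $0<x_0<1$ such that $W$ is analytic near the
disk $|x|\le x_0$ and satisfies $|W(x)-1/2|\le1/20$ there. Note that $W(x)$ is
real for real $x$. For an integer $K\ge1$ write
\[
 \mathcal K(x)=\frac1{2\pi}\int_{-K}^Ke^{itx}\,dt=\frac{\sin Kx}{\pi x},
 \qquad\varepsilon=e^{-15K/\theta}.
\]

\subsection{From the circle to zeros inside the disk}
\begin{proposition}[A one-level count of zeros]\label{prop:count}
Let $K$ exceed a suitable absolute constant, let $N\ge e^{120K}$ be an integer,
and let $0<\lambda\le1/8$. Let $\sigma$ be a real trigonometric polynomial with
$\|\sigma'\|_\infty+\lambda^{-1}\le N^{1/4}$. Put
\begin{gather*}
 J=\{e^{it}:|t|\le4\lambda\},\qquad
 \Psi(z)=1_J(z)\,\mathcal K\bigl(R(z^N)+\sigma(z)\bigr),\\
 \Gamma=\{\zeta:\zeta^N=1,\ |\arg\zeta|\le\lambda,\ |\sigma(\zeta)|\le x_0/2\}.
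\end{gather*}
Suppose that $g\in H^\infty$ satisfies $\|g\|_\infty\le1$, $\|g\|_p\le1$,
$g(0)\ne0$, and $\|g\Psi\|_{\PM}\le\varepsilon$. Then the number of distinct
zeros of $g$ in the annulus $2/5<|z|^N<3/5$ is at least
\[
 |\Gamma|-\frac{CN}K\log\frac e{|g(0)|}.
\]
\end{proposition}
\begin{proof}
Sums over $\zeta$ run over the $N$th roots of unity. Fix $x\in[-x_0,x_0]$, and
put $w=W(x)\in[0.45,0.55]$, $r=w^{1/N}$, and $L=20K$. Let $H$ be the Poisson
extension of $z^{LN}g\Psi$.

\emph{Folding.}
On the roots of unity write $H(r\zeta)=\sum_{l=0}^{N-1}H_l\zeta^l$. Summing
over each residue class gives $|H_l|\le2\varepsilon/(1-w)\le5\varepsilon$.
Since $|H|\le K$, we also have $\sum_l|H_l|^2\le K^2$. The $\ell^q$ norm of
$(H_l)$ is therefore at most $CK\varepsilon^{2\theta}=CKe^{-30K}$.

By H\"older's inequality in each residue class, the corresponding coefficients
of $g(r\zeta)$ have $\ell^p$ norm at most $(1-w^q)^{-1/q}\le3$.
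Multiplication by $b_\lambda(\zeta)$ increases this norm by at most the factor
$\|b_\lambda\|_1\le C$. Discrete Parseval now gives
\begin{equation}\label{eq:paired}
 \Bigl|\frac1N\sum_\zeta b_\lambda(\zeta)\overline{g(r\zeta)}H(r\zeta)\Bigr|
 \le CKe^{-30K}.
\end{equation}

\emph{Evaluation of the Poisson integral.}
Let $\zeta\in\supp b_\lambda$ and $y=\sigma(\zeta)$. On the real line
$|\mathcal K|\le K$ and $|\mathcal K'|\le K^2$, and $|z-\zeta|\ge\lambda$ for
$z\in\T\setminus J$. Hence
\[
 |\Psi(z)-\mathcal K(R(z^N)+y)|\le CK^2N^{1/4}|z-\zeta|\qquad(z\in\T).
\]
The Poisson integral of $|z-\zeta|$ at $r\zeta$ is at most
$\sqrt{2(1-r)}\le CN^{-1/2}$. Replacing $\Psi$ by $\mathcal K(R(z^N)+y)$
therefore changes $H(r\zeta)$ by at most $CK^2e^{-30K}$.

Expand $\mathcal K(R(s)+y)=\sum_{j\in\mathbb Z}c_js^j$. On the circle
$|s|=e^{-3}$ we have $|\operatorname{Im}R(s)|\le21$, so
$|c_{-j}|\le Ke^{21K-3j}$. Thus $s^L\mathcal K(R(s)+y)$ differs from an entire
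function by at most $CKe^{21K-3L}=CKe^{-39K}$ on $0.45\le|s|\le1$. The Poisson
integral reproduces bounded analytic functions, so
\[
 H(r\zeta)=w^Lg(r\zeta)\,\mathcal K(x+\sigma(\zeta))+O(K^2e^{-30K}).
\]
Since $w^{-L}\le e^{20K}$, substitution in~\eqref{eq:paired} gives
\begin{equation}\label{eq:quadratic}
 \Bigl|\frac1N\sum_\zeta b_\lambda(\zeta)\,
   \bigl|g\bigl(W(x)^{1/N}\zeta\bigr)\bigr|^2\,
   \mathcal K(x+\sigma(\zeta))\Bigr|\le CK^2e^{-10K}
 \qquad(-x_0\le x\le x_0).
\end{equation}

\emph{Removal of the oscillating kernel.}
Let $n=\lfloor x_0K/2\rfloor$. With principal roots, the function
\[
 \varphi_\zeta(x)=g\bigl(W(x)^{1/N}\zeta\bigr)\,
    \overline{g\bigl(W(\bar x)^{1/N}\zeta\bigr)}\,(1-x^2/x_0^2)^n
\]
is analytic near $|x|\le x_0$ and nonnegative on $[-x_0,x_0]$. For real $y$,
\begin{equation}\label{eq:reproduce}
 \int_{-x_0}^{x_0}\varphi_\zeta(x)\mathcal K(x-y)\,dx
 =\begin{cases}\varphi_\zeta(y)+O(e^{-n}),&|y|<x_0,\\
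   O(e^{-n}),&|y|\ge x_0.\end{cases}
\end{equation}
To see this, move the path to the lower half of the circle $|x|=x_0$ and write
\[
 \mathcal K(x-y)=\frac{e^{iK(x-y)}-e^{-iK(x-y)}}{2\pi i(x-y)}.
\]
Move the term with $e^{iK(x-y)}$ to the upper half of the circle. This produces
the contribution $\varphi_\zeta(y)$ if $|y|<x_0$. There is no pole when
$y=\pm x_0$, because $\varphi_\zeta(\pm x_0)=0$. At $x=x_0e^{it}$, with
$s=|\sin t|$, we have $|\varphi_\zeta(x)|\le(2s)^n$ and $|x-y|\ge x_0s$. Both
remaining integrands are therefore bounded by
\[
 C(2s)^{n-1}e^{-x_0Ks}\le C(2se^{-2s})^{n-1}\le Ce^{-n},
\]
which proves~\eqref{eq:reproduce}.

Integrate the sum in~\eqref{eq:quadratic} against $(1-x^2/x_0^2)^n\,dx$ and
apply~\eqref{eq:reproduce} with $y=-\sigma(\zeta)$. All the main terms are
nonnegative. Keep only those with $\zeta\in\Gamma$, and put
$z_\zeta=W(-\sigma(\zeta))^{1/N}\zeta$. We obtain
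\begin{equation}\label{eq:small}
 \frac1N\sum_{\zeta\in\Gamma}|g(z_\zeta)|^2\le C(4/3)^ne^{-n}\le e^{-4c_2K}
\end{equation}
with an absolute constant $c_2>0$.

\emph{Counting zeros.}
By~\eqref{eq:small}, $|g(z_\zeta)|\le e^{-c_2K}$ for all but at most
$Ne^{-2c_2K}\le CN/K$ points of $\Gamma$. Consider a point with this bound for
which $s\mapsto g(s^{1/N}\zeta)$ has no zero in $|s-1/2|<1/10$. Harnack's
inequality gives $-\log|g(s^{1/N}\zeta)|\ge c_2K/9$ for $|s-1/2|\le1/20$. This
bound holds on an arc of the circle $|z|^N=1/2$ of normalized length
$1/(10\pi N)$, and different $\zeta$ give disjoint arcs. By Jensen's formula,
the nonnegative function $-\log|g|$ has mean at most $\log(1/|g(0)|)$ on that
circle. There are thus at most $CNK^{-1}\log(1/|g(0)|)$ such points.

For each remaining $\zeta\in\Gamma$, the region
$\{s^{1/N}\zeta:|s-1/2|<1/10\}$ contains a zero of $g$. These regions are
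disjoint and lie in the stated annulus.
\end{proof}

\subsection{One factor of the product}
From now on $\rho$ and $\kappa$ are as in Theorem~\ref{main:zeros}. The growth
condition gives $\|u\|_{1,\rho}\le C_{\rho,\alpha}\|u\|_{1,\alpha}$ for every
$\alpha>0$.

\begin{proposition}\label{prop:factor}
Let $4/3\le p<2$, $M\ge1$, and $\eta>0$. There is a nonzero H\"older continuous
$\Phi\in A^+_\rho$ with $\|(1-z)^2(\Phi-1)\|_{1,\rho}<\eta$ and the following
property. If $g\in H^\infty$ satisfies $\|g\|_\infty\le1$, $\|g\|_p\le1$,
$g(0)\ne0$, and has radial limit zero on $Z_\T(\Phi)$, then
\begin{equation}\label{eq:lower}
 \Sigma_\kappa(g)\ge\frac M{10}-C_0\log\frac e{|g(0)|},
\end{equation}
where $C_0$ is an absolute constant.
\end{proposition}
\begin{proof}
In this proof $C$ may depend on $p$ and $\rho$. We let the integer $N$ tend to
infinity and put
\[
 K=\lfloor\min(\kappa(N),\delta\log N)\rfloor,\qquad\lambda=M/K,\qquad
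 D=\lceil e^{C_1K}\rceil,\qquad d=C_2K.
\]
The integers $C_1$ and $C_2$, depending on $p$, are chosen below. After that,
$\delta>0$ is taken so small that
\[
 e^{120K}\le N,\qquad D^2\le N,\qquad8^d\le N^{1/8}.
\]
The hypotheses on $\rho$ and $\kappa$ imply that $K\to\infty$ and
$\log\rho(N)=o(K)$.

\emph{Definition of $\Phi$.}
Let $T$ and $\sigma$ be independent and as in Lemmas~\ref{lem:T}
and~\ref{lem:sigma}. We use the notation $J,\Psi,\Gamma$ of
Proposition~\ref{prop:count}. Let $\chi$ be the Fourier partial sum of
$b_{4\lambda}$ of order $\lfloor N/2\rfloor$. By~\eqref{eq:bump},
\begin{equation}\label{eq:chi}
 \|\chi-b_{4\lambda}\|_{1,\rho}\le C\lambda^{-2}N^{-3/2}\le N^{-1}.
\end{equation}
Put $\Lambda=3\log(K\rho(N))=o(K)$, and let $\Omega$ be the outer function with
$\log|\Omega|=-\Lambda b_{8\lambda}$ and $\Omega(0)>0$. Define
\[
 Q=z^N\Bigl(z^N-\frac52+\sigma+\frac TD\Bigr),\qquad\Phi=\Omega\,(1+\chi Q).
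\]
All frequencies of $Q$ exceed $N/2$. Hence $\Phi$ is analytic and
$\Phi(0)\ne0$. Almost surely, $\Phi$ is H\"older continuous and belongs to
$A^+_\rho$. Its zeros on $J$ are those of
\[
 F=D(U+\sigma)+T,\qquad U=z^N-\frac52+\frac1{\chi z^N}.
\]
By~\eqref{eq:chi}, $|U-R(z^N)|\le2/N\le2/D^2$ on $J$.

\emph{A measure close to $\Psi$.}
Condition on $\sigma$ and use~\eqref{eq:Tdecay}. Lemma~\ref{lem:level} shows
that, almost surely,
\[
 \nu=\frac D{4\pi^{3/2}}\int_\CC1_Je^{i\ip\xi F}\,d\xi
\]
is a finite measure carried by $Z_\T(\Phi)$. Write $\xi=\xi_1+i\xi_2$ and split
the integral at $|\xi_1|=K/D$.

Suppose first that $|\xi_1|>K/D$. Conditioning on $T$ and using
Lemma~\ref{lem:sigma} with $x=D\xi_1$, we get
$\E\|1_Je^{i\ip\xi F}\|_q\le2e^{-c\theta d}$. Take the geometric mean of this
bound and~\eqref{eq:Tdecay}, and integrate. The contribution of this region to
$\nu$ has expected $q$-norm at most $CDe^{-c\theta d/2}$.

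In the strip $|\xi_1|\le K/D$, replace $e^{i\ip\xi T}$ by $e^{-|\xi|^2/4}$.
By~\eqref{eq:Tflat}, applied conditionally on $\sigma$, the error has expected
$q$-norm at most $CKD^{-\theta/4}$. Next replace $U$ by $R(z^N)$ and
$e^{-\xi_1^2/4}$ by $1$. This costs at most $CK/D$ in the supremum norm, hence
also in the $q$-norm. Since $R(z^N)+\sigma$ is real, what remains is
\[
 \frac D{4\pi^{3/2}}\,1_J\int_{\mathbb R}e^{-\xi_2^2/4}\,d\xi_2
   \int_{-K/D}^{K/D}e^{iD\xi_1(R(z^N)+\sigma)}\,d\xi_1=\Psi.
\]
Choosing first $C_1$ and then $C_2$ large, we obtain
$\E\|\nu-\Psi\|_q=o(\varepsilon)$.

\emph{Choice of a realization.}
We have $\E\|\sigma\|_1\le C_2$ and $\E\|T/D\|_{1,\alpha}\le C$. Also
$\E\sigma(\zeta)^2=C_2/(2K)\to0$, and the number of $N$th roots of unity with
$|\arg\zeta|\le\lambda$ is asymptotic to $\lambda N/\pi$. By Markov's
inequality, for every large $N$ some realization satisfies
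\begin{equation}\label{eq:choice}
 \|\nu-\Psi\|_q\le\varepsilon,\qquad
 \|\sigma\|_1+\|T/D\|_{1,\alpha}\le C,\qquad|\Gamma|\ge\lambda N/4.
\end{equation}

\emph{The norm of the perturbation.}
By~\eqref{eq:choice}, $\|Q\|_{1,\rho}\le C\rho(N)^2$. Lemma~\ref{lem:outer}
gives $|\Omega'|\le CK^2|\Omega|$, and $|\Omega|=e^{-\Lambda}$ on
$\supp b_{4\lambda}$. Together with~\eqref{eq:C1} and~\eqref{eq:chi}, this
yields
\[
 \|\Omega\chi Q\|_{1,\rho}\le CK^2\rho(N)^2\bigl(e^{-\Lambda}+N^{-1}\bigr)
 \longrightarrow0.
\]
The same lemma gives $\|(1-z)^2(\Omega-1)\|_{1,\rho}\le C\Lambda M/K\to0$.
Hence $\|(1-z)^2(\Phi-1)\|_{1,\rho}<\eta$ for large $N$.

\emph{The zeros of $g$.}
For every integer $k$ and every $r<1$, H\"older's inequality
and~\eqref{eq:choice} give
\[
 \Bigl|\int g(rz)z^{-k}\,d\nu-\int g(rz)z^{-k}\Psi\,dm\Bigr|\le\varepsilon.
\]
As $r\to1$, the first integral tends to zero by dominated convergence. Thus
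$\|g\Psi\|_{\PM}\le\varepsilon$. Moreover $\|\sigma'\|_\infty\le CN^{1/8}$, so
Proposition~\ref{prop:count} applies. It produces at least
\[
 \frac NK\Bigl(\frac M4-C'\log\frac e{|g(0)|}\Bigr)
\]
zeros with $2/5<|z|^N<3/5$, where $C'$ is absolute. Each of them satisfies
$2/(5N)\le1-|z|\le1/N$. It therefore contributes at least
$2\kappa(N)/(5N)\ge2K/(5N)$ to $\Sigma_\kappa(g)$, and~\eqref{eq:lower}
follows.
\end{proof}

\subsection{The infinite product}
\begin{proof}[Proof of Theorem~\ref{main:zeros}]
Let $4/3\le p_j\uparrow2$. Choose $\Phi_1,\Phi_2,\ldots$ successively from
Proposition~\ref{prop:factor}, with $p=p_j$ and $M=j$, so that
\[
 \|(1-z)^2(\Phi_j-1)\|_{1,\rho}\prod_{i<j}\max(1,\|\Phi_i\|_{1,\rho})\le2^{-j}.
\]
For every $l\ge1$ the product $f_l=(1-z)^2\prod_{j\ge l}\Phi_j$ then converges
in $A^+_\rho$, and $\|f_l-(1-z)^2\|_{1,\rho}\le2^{1-l}$. Put $f=f_1$ and
$E=Z_\T(f)$. The function $f$ is nonzero because $\|(1-z)^2\|_1=4$. Also
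$f=\Phi_1\cdots\Phi_{l-1}f_l$, so $E$ contains every $Z_\T(\Phi_j)$.

Let $g$ be as in (1). After division by a power of $z$ and by a constant, we
may assume that $g(0)\ne0$, $\|g\|_\infty\le1$, and $\|g\|_p\le1$.
Then~\eqref{eq:lower} holds with $M=j$ whenever $p_j\ge p$. Letting
$j\to\infty$ proves (1).

Let $S$ be the inner factor of $I^+(E)$. By (C), some outer function in $A^+$
vanishes on $Z_\T(\Phi_1\cdots\Phi_{l-1})$. Its product with $f_l$ belongs to
$I^+(E)$, so $S$ divides $f_l$. The space $SH^\infty$ is uniformly closed, and
$f_l\to(1-z)^2$. Hence $S$ divides the outer function $(1-z)^2$, which
proves (2).
\end{proof}

\begin{corollary}[Minorants of an absolutely convergent Taylor series]
\label{cor:majorant}
There are a nonzero $f\in A^+$ and a nonconstant singular inner function $S$
with the following property. If $1\le p<2$ and a nonzero $g\in\ell_A^p$
satisfies $|g|\le|f|$ almost everywhere on $\T$, then $g$ has infinitely many
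zeros in $\D$. If $p=1$, then in addition $S$ divides $g$. In particular, the
outer part of $f$ belongs to no $\ell_A^p$ with $p<2$.
\end{corollary}
\begin{proof}
Let $f$ be the product of a nonzero element of the ideal $I$ in
Theorem~\ref{main:singular} and a function given by Theorem~\ref{main:zeros}.
Put $S=S_I$. Since $g\in H^2$, its modulus in $\D$ is bounded by the Poisson
integral of $|f|$. Thus $g$ is bounded and tends to zero at every point of
$Z_\T(f)$, and the two theorems apply.
\end{proof}

\end{document}
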